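\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Li}{\operatorname{Li}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Long blocks of integers not of the form $p+2^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(X)$ be the length of the longest block of consecutive integers in $[1,X]$ containing no sum of a prime and a power of $2$. Radomskii recently proved that $G(X)\gg\log\log X$. We show that $G(X)/\log\log X\to\infty$, and more precisely that
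\[ G(X)\gg \frac{\log\log X\,\log\log\log\log X}{\log\log\log\log\log X}. \]
The gain comes from a random covering by residue classes, each of which acts on many members of the block at once. These classes are supplied by the Chebotarev density theorem for Kummer fields and by Weil's bound for character sums.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Call an integer a \emph{Romanoff number} if it equals $p+2^k$ for some prime $p$ and some integer $k\ge0$, and let $G(X)$ be the greatest number of consecutive integers in $[1,X]$ none of which is a Romanoff number. In 1934, Romanoff \cite{Rom} proved that these numbers have positive lower density, so that their \emph{average} spacing is bounded. In 1950, van der Corput \cite{vdC} and Erd\H{o}s \cite{Erd} showed that they nevertheless omit a positive proportion of the odd integers. Erd\H{o}s did so by exhibiting a whole arithmetic progression of exceptions, and introduced covering congruences for the purpose.

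It is harder to make many consecutive integers exceptional. A lower bound for $G(X)$ was obtained by Kalmynin and Konyagin (see the account in \cite{Rad}). This was improved by Radomskii \cite[Theorem 1.1]{Rad} to\footnote{We write $\log_2=\log\log$, $\log_3=\log\log\log$, and so forth.}
\begin{equation}\label{rad}
G(X)\ge c\log_2X
\end{equation}
for some $c>0$ and all large $X$, which is the best bound known to us. His proof uses the sieve weight introduced in OpenAI's work \cite{OAI} on long gaps between primes.

We shall prove that \eqref{rad} holds with every constant $c$.

\begin{thm}\label{main}
For all sufficiently large $X$,
\[ G(X)\gg\frac{\log_2X\,\log_4X}{\log_5X}. \]
If the Riemann Hypothesis holds for the Dedekind zeta functions of the fields $\Q(e^{2\pi\sqrt{-1}/i},2^{1/i})$, $i\ge2$, then
\[ G(X)\gg\frac{\log_2X\,\log_3X}{\log_4X}. \]
\end{thm}

We refer to the hypothesis in the second part as GRH.

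The true order of $G(X)$ remains unknown. If distinct integers behaved independently, it would be about $\log X$, which is far beyond what we can prove. In the other direction, since $p+1$ is a Romanoff number for every prime $p$, the theorem of Baker, Harman and Pintz \cite{BHP} gives $G(X)\ll X^{0.525}$.

To produce a block $n+1,\dots,n+y$ free of Romanoff numbers, one must keep primes out of the whole array of numbers $n+j-2^k$. The first step is to choose $n$ modulo the small primes so that few entries of the array escape being divisible by one of them. The following definition measures how well this can be done.

\begin{definition}\label{u-def}
Let $x$ and $y$ be positive integers, and let
\[ \Omega:=\{(j,k)\in\Z^2:\ 1\le j\le y,\ 0\le k\le 20x\}. \]
A residue class $a\pmod p$ \emph{covers} the pair $(j,k)$ if $a+j\equiv2^k\pmod p$. We let $U(x,y)$ be the least number of pairs in $\Omega$ left uncovered by a choice of classes $a_p\pmod p$, one for each prime $p\le x$.
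\end{definition}

As many as a small multiple of $x$ uncovered pairs can then be removed by larger primes.

\begin{lem}\label{transfer}
There is an absolute constant $\delta>0$ with the following property. If $x$ is sufficiently large, $y\le x$ and $U(x,y)\le\delta x$, then $G(2^{20x+1})\ge y$.
\end{lem}

This lemma expresses the method of \cite{OAI}, whose application to Romanoff numbers is due to Radomskii \cite{Rad}, and we claim no novelty for it. A full proof is included in Section \ref{sec-translate} and Appendix \ref{app}.

Classes chosen uniformly at random show, by Mertens' theorem, that $U(x,y)\ll xy/\log x$. With Lemma \ref{transfer} this recovers \eqref{rad}. Our contribution is a better choice of classes.

\begin{thm}\label{main-u}
There is an absolute constant $c>0$ such that $U(x,y)=o(x)$ for
\[ y=\left\lfloor c\,\frac{\log x\,\log_3x}{\log_4x}\right\rfloor. \]
On GRH the same holds for $y=\lfloor c\log x\log_2x/\log_3x\rfloor$.
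\end{thm}

Theorem \ref{main} follows from Theorem \ref{main-u} and Lemma \ref{transfer} on taking $x$ to be the largest integer with $2^{20x+1}\le X$.

Let us describe the proof of Theorem \ref{main-u}. For an odd prime $p$, let $H_p$ be the subgroup of $(\Z/p\Z)^\times$ generated by $2$, let $m_p$ be its order, and let $i_p=(p-1)/m_p$ be its index. Think of $\Omega$ as having $y$ rows, indexed by $j$. The class $a\pmod p$ covers nothing in row $j$ unless $a+j\in H_p$. When $a+j\in H_p$, it covers a full progression of values of $k$ modulo $m_p$. A typical class is active in about $y/i_p$ rows, and so covers a proportion $1/p$ of $\Omega$.

By Weil's theorem, however, we may prescribe any set of $\nu_p\asymp\log p/\log(2i_p)$ rows and find many classes which are active in all of them. Such a class covers a proportion $\nu_p/(ym_p)$ of $\Omega$. Since $y$ is only a little larger than $\log x$, this greatly exceeds $1/p$ when $p$ is a fixed power of $x$ and the index is large. Primes of large index are scarce: the proportion of primes with $i\mid i_p$ is about $1/(i\varphi(i))$. The two effects almost balance, and we are left with a lower bound of the shape
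\[ \sum_p\frac{\nu_p}{ym_p}\gg\frac{\log x}{y}\sum_{i}\frac1{i\log(2i)}, \]
where $i$ runs over the range in which the Chebotarev density theorem is available. The series diverges, and this is the source of the gain in Theorem \ref{main-u}.

We must also prevent the classes belonging to different primes from covering the same pairs. For this we use the covering step of Ford, Green, Konyagin and Tao \cite[Section 3]{FGKT}: each prime independently selects one of its efficient classes at random, and one shows that almost every element has the expected total probability of being covered. In our setting that regularity comes from a second use of Weil's theorem, combined with the large sieve.

\subsection{Notational conventions}

The letter $p$ always denotes a prime, and $\varphi$ is Euler's function. We write $[y]=\{1,\dots,y\}$ and $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$, the letter $i$ being reserved for positive integers. The constants implied by $O$, $\ll$ and $\gg$ are absolute. The integer $x$ is assumed to be sufficiently large throughout, and $o(1)$ refers to the limit $x\to\infty$. Random objects are printed in boldface, and $\PR$ and $\E$ denote probability and expectation.

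\section{On primes for which $2$ has large index}\label{sec-index}

Let $\PP$ be the set of primes in $(x^{1/4},x^{1/2}]$, and put
\begin{equation}\label{sigma-def}
\sigma:=\sum_{p\in\PP}\frac{\log p}{m_p\log(2i_p)}.
\end{equation}
This quantity will measure the total covering power of the primes in $\PP$.

\begin{lem}\label{sigma-lem}
We have $\sigma\gg\log x\,\log_3x$. On GRH we have $\sigma\gg\log x\,\log_2x$.
\end{lem}

We detect divisors of the index by splitting in Kummer fields, as in Hooley's work \cite{Hoo} on Artin's conjecture. See Pappalardi \cite{Pap} for related averages of functions of the index. We need the following effective form of the Chebotarev density theorem, which is contained in \cite[Theorems 1.1, 1.3 and 1.4]{LO}. The bound for $\beta$ is due to Stark \cite{Sta}.

\begin{thmA}
Let $K\ne\Q$ be a Galois extension of $\Q$, of degree $n$ and with discriminant of absolute value $D$. Let $\pi_K(t)$ count the primes up to $t$ which split completely in $K$. If $\log t\ge10n(\log D)^2$, then
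\[ \left|\pi_K(t)-\frac{\Li(t)}n\right|\le\frac{\Li(t^\beta)}n+O\left(t\exp\left(-c_1\sqrt{\frac{\log t}n}\right)\right). \]
The first term on the right occurs only if $\zeta_K$ has an exceptional real zero $\beta$, in which case
\[ 1-\beta\ge\min\left(\frac1{4\log D},\frac{c_2}{D^{1/n}}\right). \]
Here $c_1,c_2>0$ are absolute constants. If $\zeta_K$ satisfies the Riemann Hypothesis, then for all $t>2$,
\[ \pi_K(t)=\frac{\Li(t)}n+O\left(t^{1/2}\left(\frac{\log D}n+\log t\right)+\log D\right). \]
\end{thmA}

Set $I:=(\log x)^{1/10}$ in the unconditional case, and $I:=x^{1/100}$ on GRH.

\begin{lem}\label{split}
For every integer $i$ with $2\le i\le I$,
\[ \sum_{\substack{p\in\PP\\ i\mid i_p}}\frac{\log p}p\ge\frac{\log x}{5i\varphi(i)}. \]
\end{lem}

\begin{proof}
Let $K=\Q(e(1/i),2^{1/i})$. This is a Galois extension of $\Q$ of degree $n\le i\varphi(i)$. If an odd prime $p$ splits completely in $K$, then $p\equiv1\pmod i$ and $2$ is an $i$th power modulo $p$, so that $i\mid i_p$.

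The different of $\Q(e(1/i))$ over $\Q$ divides $i$. The different of $K$ over $\Q(e(1/i))$ divides $i\,2^{(i-1)/i}$, and hence divides $2i$. Therefore
\[ D^{1/n}\le2i^2,\qquad \log D\le i^2\log(2i^2). \]

Let $x^{1/4}\le t\le x^{1/2}$. In the unconditional case we have $n\le(\log x)^{1/5}$ and $\log D\le(\log x)^{1/4}$. Thus the first part of Theorem A applies, with $1-\beta\gg(\log x)^{-1/4}$, and gives
\[ \pi_K(t)=\frac{\Li(t)}n+O\left(t\exp\big(-(\log x)^{1/3}\big)\right). \]
On GRH we have $n\le x^{1/50}$, and the error term is $O(t^{1/2}\log x)$ instead. In both cases $\pi_K(t)=(1+o(1))\Li(t)/n$, uniformly in $i$ and $t$. By partial summation, the sum of $(\log p)/p$ over the completely split primes in $\PP$ is $(\frac14+o(1))(\log x)/n$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sigma-lem}]
For every positive integer $N$ we have
\begin{equation}\label{divisors}
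\sum_{i\mid N}\frac{\varphi(i)}{\log(2i)}\ll\frac N{\log(2N)}.
\end{equation}
Indeed, the divisors $i\ge\sqrt N$ contribute at most $2N/\log(2N)$, because $\sum_{i\mid N}\varphi(i)=N$. The others contribute $O(N^{3/4})$ by the divisor bound.

Since $1/m_p\ge i_p/p$, we may apply \eqref{divisors} with $N=i_p$, followed by Lemma \ref{split}, to get
\[ \sigma\gg\sum_{2\le i\le I}\frac{\varphi(i)}{\log(2i)}\sum_{\substack{p\in\PP\\ i\mid i_p}}\frac{\log p}p\gg\log x\sum_{2\le i\le I}\frac1{i\log(2i)}\gg\log x\,\log_2I. \]
The two choices of $I$ give the two assertions.
\end{proof}

\section{Main construction}\label{sec-main}

Both parts of Theorem \ref{main-u} will be deduced from a single unconditional inequality.

\begin{thm}[First reduction]\label{red1}
Let $y$ be an integer with $\log x\le y\le\log^2x$, and let $\sigma$ be given by \eqref{sigma-def}. Then
\[ U(x,y)\ll\frac{xy}{\log x}\exp\left(-\frac{\sigma}{50y}\right)+x^{9/10}y. \]
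\end{thm}

\begin{proof}[Proof of Theorem \ref{main-u} assuming Theorem \ref{red1}]
Let $T=\log_3x$ in the unconditional case, and $T=\log_2x$ on GRH. By Lemma \ref{sigma-lem} there is an absolute constant $c>0$ with $\sigma\ge50cT\log x$. Take $y=\lfloor cT\log x/\log T\rfloor$. Then $\log x\le y\le\log^2x$ and $\sigma/(50y)\ge\log T$. Consequently
\[ U(x,y)\ll\frac x{\log T}+x^{9/10}\log^2x=o(x).\qedhere \]
\end{proof}

The factor $1/\log x$ in Theorem \ref{red1} is provided by the primes outside $\PP$, so we can set these aside.

\begin{thm}[Second reduction]\label{red2}
Let $y$ be as in Theorem \ref{red1}. There are classes $a_p\pmod p$, $p\in\PP$, which cover all but
\[ O\left(xy\exp\left(-\frac{\sigma}{50y}\right)+x^{9/10}y\log x\right) \]
of the pairs in $\Omega$.
\end{thm}

To see that this implies Theorem \ref{red1}, fix such classes, and give each remaining prime $p\le x$ a uniformly random class, independently. A given pair avoids all the new classes with probability
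\[ \prod_{\substack{p\le x\\ p\notin\PP}}\left(1-\frac1p\right)\ll\frac1{\log x}, \]
by Mertens' theorem. Some choice leaves no more than the expected number of pairs uncovered.

We now construct the classes in Theorem \ref{red2}. Split $\PP$ into
\[ \PP_1:=\{p\in\PP:i_p\le x^{1/100}\},\qquad\PP_2:=\PP\setminus\PP_1, \]
and define
\[ \nu_p:=\left\lfloor\frac{\log p}{4\log(2i_p)}\right\rfloor\quad(p\in\PP_1),\qquad\nu_p:=1\quad(p\in\PP_2). \]
For $p\in\PP_1$ the quantity inside the floor exceeds $6$, while for $p\in\PP_2$ we have $\log p\le50\log(2i_p)$. So in both cases
\begin{equation}\label{nu}
\frac{\log p}{50\log(2i_p)}\le\nu_p\le\log x\le y.
\end{equation}

For $J\subset[y]$, let
\[ A_p(J):=\{a\in\Z/p\Z:\ a+j\in H_p\text{ for all }j\in J\} \]
be the set of classes which are active in every row of $J$. The next lemma says that such classes exist, and that the progression they cover in any one row is well distributed.

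\begin{lem}\label{rich}
Let $p\in\PP$, let $J\subset[y]$ have $\nu_p$ elements, and let $j\in J$. Then $A_p(J)$ is non-empty. Moreover, if $\chi$ is a Dirichlet character modulo $p$ which is non-trivial on $H_p$, then
\begin{equation}\label{bias}
\frac1{\#A_p(J)}\Bigg|\sum_{a\in A_p(J)}\chi(a+j)\Bigg|\le
\begin{cases}2x^{-1/16}\log x&\text{if }p\in\PP_1,\\ 0&\text{if }p\in\PP_2.\end{cases}
\end{equation}
\end{lem}

The proof is given in Section \ref{sec-prob}.

For each $p\in\PP$, choose $\mathbf J_p$ uniformly from the subsets of $[y]$ of size $\nu_p$, and then choose $\mathbf a_p$ uniformly from $A_p(\mathbf J_p)$. The choices for different primes are made independently. For $j\in[y]$ and $k\ge0$ put
\[ \mu_{p,j}(k):=\PR\big(\mathbf a_p+j\equiv2^k\ (\mathrm{mod}\ p)\ \big|\ j\in\mathbf J_p\big). \]
As a function of $k$, this has period $m_p$. Its sum over a period is $1$, since $\mathbf a_p+j\in H_p$ whenever $j\in\mathbf J_p$. Because $\PR(j\in\mathbf J_p)=\nu_p/y$, we have
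\begin{equation}\label{one-prime}
\PR\big(\mathbf a_p\text{ covers }(j,k)\big)\ge\frac{\nu_p}y\,\mu_{p,j}(k).
\end{equation}
Define
\[ \Phi_j(k):=\sum_{p\in\PP}\frac{\nu_p}y\,\mu_{p,j}(k),\qquad\lambda:=\sum_{p\in\PP}\frac{\nu_p}{ym_p}. \]
By \eqref{sigma-def} and \eqref{nu},
\begin{equation}\label{lambda}
\lambda\ge\frac{\sigma}{50y}.
\end{equation}

An individual function $\mu_{p,j}$ may be concentrated on a sparse set of $k$. The sum over $p$, on the other hand, is nearly constant.

\begin{lem}\label{regular}
For every $j\in[y]$,
\[ \sum_{0\le k\le20x}|\Phi_j(k)-\lambda|^2\ll x^{9/10}\log x. \]
\end{lem}

This too is proved in Section \ref{sec-prob}. It shows that $\Phi_j(k)\ge\lambda-1$ for all but $O(x^{9/10}y\log x)$ pairs $(j,k)\in\Omega$. For a pair satisfying this inequality, independence and \eqref{one-prime} give
\[ \PR\big(\text{no }\mathbf a_p\text{ covers }(j,k)\big)\le\prod_{p\in\PP}\left(1-\frac{\nu_p}y\,\mu_{p,j}(k)\right)\le\exp(-\Phi_j(k))\le\exp(1-\lambda). \]
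The expected number of uncovered pairs is therefore
\[ O\big(xy\exp(-\lambda)+x^{9/10}y\log x\big). \]
In view of \eqref{lambda}, this proves Theorem \ref{red2}.

\section{Probability estimates}\label{sec-prob}

Two statements from Section \ref{sec-main} still need proof, Lemmas \ref{rich} and \ref{regular}. For the first we use Weil's bound \cite[Theorem 5.41]{LN} in the following form. All characters, including the principal one, are taken to vanish at $0$.

\begin{thmB}
Let $\chi_1,\dots,\chi_\nu$ be Dirichlet characters modulo a prime $p$, not all principal, and let $j_1,\dots,j_\nu$ be distinct modulo $p$. Then
\[ \Bigg|\sum_{a\in\Z/p\Z}\chi_1(a+j_1)\cdots\chi_\nu(a+j_\nu)\Bigg|\le\nu\sqrt p. \]
\end{thmB}

\subsection{Proof of Lemma \ref{rich}}

If $p\in\PP_2$, then $J=\{j\}$ and $A_p(J)=H_p-j$. The sum in \eqref{bias} is the sum of a non-trivial character over the group $H_p$, and so it vanishes.

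Suppose that $p\in\PP_1$, and abbreviate $i=i_p$ and $\nu=\nu_p$. We count patterns of power residues in the classical way. The elements of $J$ are distinct modulo $p$, because $y\le\log^2x<p$. The indicator function of $H_p$ is the average of the $i$ characters which are trivial on $H_p$. Hence, for any character $\chi$,
\begin{equation}\label{expand}
\sum_{a\in A_p(J)}\chi(a+j)=i^{-\nu}\sum_{(\chi_l)_{l\in J}}\ \sum_{a\in\Z/p\Z}\chi(a+j)\prod_{l\in J}\chi_l(a+l),
\end{equation}
where each $\chi_l$ runs over those $i$ characters.

First let $\chi$ be principal. The inner sum is $p-\nu$ when all the $\chi_l$ are principal, and Theorem B applies to every other inner sum. Since $i^\nu\le p^{1/4}$ and $\nu\le\log x$, we obtain
\[ \#A_p(J)\ge\frac{p-\nu}{i^\nu}-\nu\sqrt p\ge\tfrac12p^{3/4}. \]

Now let $\chi$ be non-trivial on $H_p$. Then $\chi\chi_j$ is never principal, so Theorem B applies to every inner sum, and \eqref{expand} is at most $\nu\sqrt p$ in absolute value. The left side of \eqref{bias} is therefore at most $2\nu p^{-1/4}\le2x^{-1/16}\log x$.\qed

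\subsection{Proof of Lemma \ref{regular}}

Fix $j$, and write
\[ \mu_{p,j}(k)=\frac1{m_p}\sum_{h=0}^{m_p-1}\widehat\mu_{p,j}(h)\,e\left(\frac{hk}{m_p}\right),\qquad
\widehat\mu_{p,j}(h):=\sum_{k=0}^{m_p-1}\mu_{p,j}(k)\,e\left(-\frac{hk}{m_p}\right). \]
We have $\widehat\mu_{p,j}(0)=1$, so the terms with $h=0$ contribute exactly $\lambda$ to $\Phi_j(k)$.

If $h\ne0$, the map $2^k\mapsto e(-hk/m_p)$ is a non-trivial character of $H_p$. Extend it to a Dirichlet character $\chi$ modulo $p$. Then
\[ \widehat\mu_{p,j}(h)=\E\big(\chi(\mathbf a_p+j)\ \big|\ j\in\mathbf J_p\big). \]
On conditioning further on the value of $\mathbf J_p$, we see that $|\widehat\mu_{p,j}(h)|$ is bounded by the right side of \eqref{bias}.

Different primes may give rise to the same frequency, so we put each fraction $h/m_p$ in lowest terms and collect terms. This gives
\[ \Phi_j(k)-\lambda=\sum_{2\le g\le\sqrt x}\ \sum_{\substack{1\le b<g\\ (b,g)=1}}c(b/g)\,e\left(\frac{bk}g\right). \]
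A prime $p$ contributes one term to $c(b/g)$ if $g\mid m_p$, and none otherwise. As $\nu_p\le y$, it follows that
\[ |c(b/g)|\le2x^{-1/16}\log x\sum_{\substack{p\in\PP_1\\ g\mid m_p}}\frac1{m_p}. \]
For the primes in this sum we have $g\mid p-1$ and $1/m_p\le x^{1/100}/(p-1)$. Writing $p-1=gl$, we deduce that
\[ |c(b/g)|\le2x^{-1/16+1/100}\log x\sum_{l\le\sqrt x}\frac1{gl}\ll\frac{x^{-1/20}}g. \]

The fractions $b/g$ are separated by at least $1/x$ modulo $1$. The large sieve inequality \cite{MV}, in its dual form, now yields
\[ \sum_{0\le k\le20x}|\Phi_j(k)-\lambda|^2\le(21x+1)\sum_{g,b}|c(b/g)|^2\ll x^{9/10}\sum_{g\le\sqrt x}\frac1g\ll x^{9/10}\log x. \]
This proves Lemma \ref{regular}, and with it Theorem \ref{main-u}.\qed

\section{Composite translates with large shifts}\label{sec-translate}

The argument of \cite{OAI} starts from a set of at most $\delta x$ integers and finds a translate, by a multiple of
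\[ Q:=\prod_{p\le x}p, \]
all of whose members are composite. There the integers lie in a short interval. Our shifts $j-2^k$ are exponentially large, so we need the following version.

\begin{thm}\label{translate}
There is an absolute constant $\delta>0$ such that the following holds for all large $x$. Let $L=20x$, let $S$ be a set of at most $\delta x$ integers in $[-2^L,2^L]$, and let $b$ be any integer. Then there is an integer $n$ with
\begin{equation}\label{n-range}
n\equiv b\pmod Q,\qquad\tfrac54\cdot2^L<n\le\tfrac74\cdot2^L,
\end{equation}
such that $n+s$ has a prime factor in $(x^{10},\exp\sqrt x]$ for every $s\in S$.
\end{thm}

Appendix \ref{app} contains the proof.

\begin{proof}[Proof of Lemma \ref{transfer}]
Take classes $a_p$, $p\le x$, which leave at most $\delta x$ pairs uncovered. Let $S$ consist of the integers $j-2^k$ with $(j,k)\in\Omega$ uncovered. Choose $b$ with $b\equiv a_p\pmod p$ for all $p\le x$, and let $n$ be given by Theorem \ref{translate}. Since $y\le x$, we have $n+y<2^{L+1}$.

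Let $j\in[y]$ and $k\ge0$. If $k>L$, then $n+j-2^k$ is negative. If $k\le L$, then
\[ n+j-2^k>2^{L-2}>\exp\sqrt x>x. \]
This number has a prime factor at most $x$ when $(j,k)$ is covered, and a prime factor at most $\exp\sqrt x$ when it is not. In either case it is composite. Thus none of $n+1,\dots,n+y$ is a Romanoff number.
\end{proof}

\section{Further comments and speculations}

The only difference between the two parts of Theorem \ref{main} is the range of $i$ in Lemma \ref{split}. That range enters through $\log_2I$, so enlarging the exponent in $I=(\log x)^{1/10}$ would not change the order of the bound. To obtain the second part unconditionally by this route, it would suffice to prove Lemma \ref{split} for $i$ up to $\exp((\log x)^\varepsilon)$, for any fixed $\varepsilon>0$.

A larger gain may be hidden in the big prime factors of $2^m-1$. The product of these numbers over $m\le\sqrt x$ is $\exp(O(x))$, so one can afford to prescribe $n$ modulo all of their prime factors. Each prime with $m_p=m$ can cover a proportion $1/m$ of a row of our choice. One expects about $\log m$ such primes on average, which suggests that $G(X)\ge(\log_2X)^{2-o(1)}$ might be reached in this way. We cannot prove that so many prime factors exist. Even that bound would be much smaller than the heuristic size $\log X$.

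\appendix

\section{The sieve weight}\label{app}

Here we prove Theorem \ref{translate}. The weight is that of \cite{OAI}, as also used in \cite{Rad}, with parameters chosen for our convenience. Write $r=\#S$. We may assume that $1\le r\le x$.

\subsection{The coefficients}

Put $R:=\exp\sqrt x$. Call a prime \emph{bad} if it divides the difference of two distinct elements of $S$. There are at most $r^2(L+1)\le x^4$ bad primes. Let $\cA$ be the set of primes in $(x^{10},R]$ which are not bad. Let $\cD$ be the set of squarefree $d\le R$ all of whose prime factors lie in $\cA$, so that $1\in\cD$. Define
\[ B:=\sum_{\substack{d\in\cD\\ d>1}}\frac1{\varphi(d)\log d}. \]

\begin{lem}\label{B-lem}
We have $B\ge B_0$ for an absolute constant $B_0>0$.
\end{lem}

\begin{proof}
Let $W$ be the product of the primes which are bad or at most $x^{10}$. By Mertens' theorem,
\[ \frac{\varphi(W)}W\ge(1-x^{-10})^{x^4}\prod_{p\le x^{10}}\left(1-\frac1p\right)\gg\frac1{\log x}. \]
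The sum of $1/\varphi(d)$ over the squarefree $d\le t$ coprime to $W$ is at least $(\varphi(W)/W)\log t$; see \cite[Lemma 3.1]{HR}. Removing the term $d=1$, we find that
\[ M(t):=\sum_{\substack{d\in\cD\\ 1<d\le t}}\frac1{\varphi(d)}\gg\frac{\log t}{\log x}\qquad(\log^2x\le\log t\le\sqrt x). \]
Partial summation gives
\[ B\ge\int_2^R\frac{M(t)}{t\log^2t}\,dt\gg\frac1{\log x}\int_{\log^2x}^{\sqrt x}\frac{du}u\gg1.\qedhere \]
\end{proof}

We take $\delta:=\min(1,B_0/8)$. Define $w(1):=1$, and $w(d):=-1/(B\log d)$ for $d\in\cD$ with $d>1$. Then $|w(d)|\le1$ and
\begin{equation}\label{cancel}
\sum_{\substack{d\in\cD\\ d>1}}\frac{|w(d)|}{\varphi(d)}=1,\qquad\sum_{d\in\cD}\frac{w(d)}{\varphi(d)}=0.
\end{equation}
Also $|w(pd)|\le|w(d)|$ whenever $pd\in\cD$. Hence, for each $p\in\cA$,
\begin{equation}\label{p-divides}
\sum_{\substack{d\in\cD\\ p\mid d}}\frac{|w(d)|}{\varphi(d)}\le\frac2{p-1}.
\end{equation}

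For $\vec d=(d_s)_{s\in S}\in\cD^S$ write $|\vec d|=\prod_sd_s$ and $w(\vec d)=\prod_sw(d_s)$. Let $\cT$ be the set of those $\vec d$ whose entries are pairwise coprime and which satisfy $|\vec d|\le e^x$. For $\vec d\in\cT$, the number $|\vec d|$ is squarefree and has at most $x$ prime factors. Set
\[ N:=\sum_{\vec d\in\cT}\frac{w(\vec d)^2}{\varphi(|\vec d|)},\qquad
N':=\sum_{\substack{\vec d\in\cT\\ |\vec d|>e^{x/2}}}\frac{w(\vec d)^2}{\varphi(|\vec d|)}. \]
The tuple $(1,\dots,1)$ shows that $N\ge1$.

\begin{lem}\label{tail}
We have $N'\le2N\exp(-\sqrt x/4)$.
\end{lem}

\begin{proof}
Let $Z:=\sum_{d\in\cD}w(d)^2/\varphi(d)\ge1$. Let $\mathbf d_s$, $s\in S$, be independent random elements of $\cD$, each equal to $d$ with probability $w(d)^2/(Z\varphi(d))$. Then $\E\log\mathbf d_s=1/(ZB)\le1/B$ and $0\le\log\mathbf d_s\le\sqrt x$. Since $e^u\le1+2u$ for $0\le u\le1$,
\[ \E\exp\left(\frac{\log\mathbf d_s}{\sqrt x}\right)\le1+\frac2{B\sqrt x}. \]
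By Markov's inequality and the bound $r\le Bx/8$,
\[ \PR\Big(\prod_s\mathbf d_s>e^{x/2}\Big)\le\exp\left(\frac{2r}{B\sqrt x}-\frac{\sqrt x}2\right)\le\exp(-\sqrt x/4). \]
Thus $N'\le Z^r\exp(-\sqrt x/4)$.

By \eqref{p-divides} we have $\PR(p\mid\mathbf d_s)\le2/(p-1)$. So the probability that the $\mathbf d_s$ fail to be pairwise coprime is at most $r^2\sum_{p>x^{10}}4/(p-1)^2=o(1)$. It follows that $(\mathbf d_s)_{s\in S}\in\cT$ with probability $1-o(1)$, whence $N\ge Z^r/2$.
\end{proof}

\subsection{Almost orthogonality}

Let $\cN$ be the set of integers satisfying \eqref{n-range}, and let $\mathbf n$ be uniformly distributed on $\cN$. Since $Q\le4^x$, we have $\#\cN\ge2^{18x-1}-1\ge e^{12x}$. For $p\in\cA$, $s\in S$ and $\vec d\in\cT$ define
\[ \psi_{p,s}(n):=\begin{cases}-1&\text{if }p\mid n+s,\\ 1/(p-1)&\text{otherwise,}\end{cases}\qquad
\psi_{\vec d}(n):=\prod_{s\in S}\prod_{p\mid d_s}\psi_{p,s}(n). \]

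\begin{lem}\label{orth}
For any real numbers $c(\vec d)$ with $|c(\vec d)|\le1$,
\[ \E\Bigg(\sum_{\vec d\in\cT}c(\vec d)\psi_{\vec d}(\mathbf n)\Bigg)^2=\big(1+O(x^{-8})\big)\sum_{\vec d\in\cT}\frac{c(\vec d)^2}{\varphi(|\vec d|)}+O(e^{-x}). \]
\end{lem}

\begin{proof}
A tuple in $\cT$ is determined by $|\vec d|$ and an assignment of each prime factor of $|\vec d|$ to an element of $S$. Each such prime exceeds $r$, so there are at most $|\vec d|$ assignments. Hence $\#\cT\le e^{2x}$.

For $\vec d,\vec f\in\cT$, the function $\psi_{\vec d}\,\psi_{\vec f}$ is bounded by $1$ and has period $|\vec d||\vec f|\le e^{2x}$, which is coprime to $Q$. Its average over $\cN$ thus differs by $O(e^{-10x})$ from its average over a complete period. After expanding the square, we may therefore use complete averages at a total cost of $O(e^{-6x})$.

The elements of $S$ are distinct modulo every $p\in\cA$. A direct calculation shows that the averages over $\Z/p\Z$ of
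\[ \psi_{p,s},\qquad\psi_{p,s}^2,\qquad\psi_{p,s}\psi_{p,s'}\quad(s\ne s') \]
are $0$, $1/(p-1)$ and $-1/(p-1)^2$ respectively. By the Chinese remainder theorem, the complete average of $\psi_{\vec d}\,\psi_{\vec f}$ vanishes unless $|\vec d|=|\vec f|$, and it equals $1/\varphi(|\vec d|)$ when $\vec d=\vec f$. For fixed $\vec d$, the sum of its absolute values over $\vec f\ne\vec d$ is at most
\[ \frac1{\varphi(|\vec d|)}\Bigg(\prod_{p\,\mid\,|\vec d|}\left(1+\frac{r-1}{p-1}\right)-1\Bigg)\ll\frac{x^{-8}}{\varphi(|\vec d|)}. \]
The lemma follows from the inequality $2|c(\vec d)c(\vec f)|\le c(\vec d)^2+c(\vec f)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{translate}}

Let
\[ F(n):=\sum_{\vec d\in\cT}w(\vec d)\psi_{\vec d}(n). \]
By Lemma \ref{orth} and the bound $N\ge1$,
\begin{equation}\label{mass}
\E F(\mathbf n)^2=(1+o(1))N.
\end{equation}

Fix $s\in S$, and let $\cN_s$ be the set of $n\in\cN$ for which $n+s$ has no prime factor in $\cA$. For $n\in\cN_s$ we have $\psi_{p,s}(n)=1/(p-1)$ for all $p\in\cA$. Summing first over the coordinate $d_s$, we see that $F$ agrees on $\cN_s$ with
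\[ F_s(n):=\sum_{\substack{\vec d\in\cT\\ d_s=1}}\gamma(\vec d)w(\vec d)\psi_{\vec d}(n),\qquad
\gamma(\vec d):=\sum_{\substack{u\in\cD,\ (u,|\vec d|)=1\\ u\le e^x/|\vec d|}}\frac{w(u)}{\varphi(u)}. \]
The term $u=1$ is always present, so \eqref{cancel} gives $0\le\gamma(\vec d)\le1$. If $|\vec d|\le e^{x/2}$, then every $u\in\cD$ satisfies the size condition, because $R\le e^{x/2}$. In that case \eqref{cancel} and \eqref{p-divides} give
\[ \gamma(\vec d)\le\sum_{p\,\mid\,|\vec d|}\frac2{p-1}\ll x^{-9}. \]
Lemmas \ref{orth} and \ref{tail} now show that
\[ \E\big(F(\mathbf n)^2\,1_{\mathbf n\in\cN_s}\big)\le\E F_s(\mathbf n)^2\ll x^{-18}N+N'+e^{-x}\ll x^{-18}N. \]

If the $r\le x$ sets $\cN_s$ covered $\cN$, we would have $\E F(\mathbf n)^2\ll x^{-17}N$, contrary to \eqref{mass}. So some $n\in\cN$ lies in none of them. For this $n$, every $n+s$ has a prime factor in $\cA$, as required.\qed

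\end{document}
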